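\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\RHO}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Sticky particle dynamics with singular interactions}
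\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional pressureless Euler system with a pair force that is unbounded at short distances. We prove global existence for all measure data with finite second moment and kinetic energy, for attractive potentials that are locally integrable and for repulsive potentials that are locally bounded. The solutions are strong limits of sticky particle systems. For the potentials $\pm|x|^p/p$ with $p<1$ we find the exact thresholds. Under attraction, sticky solutions exist for all data if and only if $p>-1$, and for all data of finite interaction energy if and only if $p>-2$. Under repulsion, solutions exist for all data if and only if $p>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a pressureless fluid on the real line whose particles attract or repel each other with a force that may become infinite on contact. Its density $\RHO$ and velocity $v$ solve
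\begin{equation}\label{E:SYS}
\left.\begin{aligned}
\partial_t\RHO+\partial_x(\RHO v)&=0\\
\partial_t(\RHO v)+\partial_x(\RHO v^2)&=-\RHO\,(W'\star\RHO)+f[\RHO]
\end{aligned}\right\}\quad\text{in $[0,\infty)\times\R$.}
\end{equation}
The initial data belong to
\[
\T_2(\R):=\big\{(\bar\RHO,\bar v)\colon \bar\RHO\in\SP_2(\R),\ \bar v\in L^2(\R,\bar\RHO)\big\},
\]
where $\SP_2(\R)$ is the Wasserstein space of probability measures with finite second moment. Throughout, the potential $W$ is even and
\begin{equation}\label{E:W}
W'(r)=\lambda k(r)\quad\text{for $r>0$,}
\end{equation}
where $k\colon(0,\infty)\to[0,\infty)$ is nonincreasing and locally Lipschitz. The interaction is attractive if $\lambda=1$ and repulsive if $\lambda=-1$. The model case is $k(r)=r^{p-1}$ with $p<1$, that is, $W=\lambda|x|^p/p$, or $W=\lambda\log|x|$ if $p=0$. For $-1<p<1$ this gives the pressureless Euler--Riesz system, while $p=1$ would give the Euler--Poisson system.

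The term $f$ collects the regular forces. We assume only that $f\colon\SP_2(\R)\to\mathscr D'(\R)$ is continuous and that
\begin{equation}\label{E:F}
f[\RHO]=f_\RHO\,\RHO,\qquad |f_\RHO(x)|\le C\Big(1+|x|+\int_\R|y|\,\RHO(\mathrm dy)\Big)\quad\text{$\RHO$-a.e.}
\end{equation}

\subsection{Singular forces and weak solutions}

Solutions of \eqref{E:SYS} may contain Dirac masses, and a Dirac mass exerts no force on itself. With this convention, the usual symmetrization gives $-\RHO(W'\star\RHO)=\lambda\partial_xS[\RHO]$, where
\[
S[\RHO](x):=\iint_{y<x<z}k(z-y)\,\RHO(\mathrm dy)\RHO(\mathrm dz).
\]
The stress $S[\RHO]$ is nonnegative, and its integral is the virial
\[
\cU[\RHO]:=\iint_{y<z}(z-y)\,k(z-y)\,\RHO(\mathrm dy)\RHO(\mathrm dz).
\]
For a power law with $p\ne0$, this is a multiple of the interaction energy without self-interactions.

\begin{definition}[Solutions]\label{D:SOL}
A \emph{global solution} of \eqref{E:SYS} with data $(\bar\RHO,\bar v)$ consists of a curve $\RHO\in C([0,\infty);\SP_2(\R))$ with $\RHO_0=\bar\RHO$ and a Borel function $v$ such that
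\begin{equation}\label{E:FIN}
\int_0^T\Big(\int_\R v^2\dd\RHO_t+\cU[\RHO_t]\Big)\dd t<\infty\quad\text{for all $T>0$,}
\end{equation}
the continuity equation holds in distributions, and
\begin{multline}\label{E:WEAK}
\int_0^\infty\!\Big(\int_\R\big(v\,\partial_t\varphi+v^2\partial_x\varphi+f_{\RHO_t}\varphi\big)\dd\RHO_t-\lambda\int_\R S[\RHO_t]\,\partial_x\varphi\dd x\Big)\dd t\\
+\int_\R\bar v\,\varphi(0,\cdot)\dd\bar\RHO=0
\end{multline}
for all $\varphi\in C_c^\infty([0,\infty)\times\R)$. Let $X(t)\colon(0,1)\to\R$ be the monotone rearrangement of $\RHO_t$. The solution is \emph{sticky} if, whenever $X(t_1)$ is constant on an open interval, so is $X(t_2)$ for every $t_2>t_1$.
\end{definition}

\subsection{Locally bounded forces}

Without interaction, and for the Poisson force, global solutions were constructed in \cite{ERS,BG,NT,NS}; see \cite{CG,LT} for recent developments. General force fields were treated by Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW}, whose Lagrangian setting we use. Their global existence theorem \cite[Theorem~6.6]{BGSW} concerns \eqref{E:SYS} with $W=0$. It gives a solution for all data in $\T_2(\R)$ if $f$ satisfies \eqref{E:F} and a uniform continuity condition. Stable solutions are obtained under a Lipschitz condition, and sticky ones under a further structural condition.

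Hynd \cite{Hynd1,Hynd2} constructed sticky solutions for semiconvex potentials, using a one-sided Lipschitz bound on the velocity. Xie et al.\ \cite{Xie} recently obtained compactly supported solutions for a class of $C^1$ potentials that need not be semiconvex.

In all of these results the potential force is locally bounded. For Riesz forces there are local classical solutions \cite{CJe}, global solutions near equilibrium in the presence of damping \cite{CJu}, and radial finite-energy solutions in the presence of pressure \cite{CCCY}. We know of no global existence result for \eqref{E:SYS} with unbounded $W'$ and general data.

\subsection{The range of global existence}

We extend the existence statement of \cite[Theorem~6.6]{BGSW} to every locally integrable attractive potential and every locally bounded repulsive potential of the form \eqref{E:W}, and we remove the uniform continuity assumption on $f$ (Theorem~\ref{T:GLOBAL}). For every other potential of this form we find data that have no sticky solution if $\lambda=1$, and no solution at all if $\lambda=-1$ (Theorem~\ref{T:SHARP}). For power laws the outcome is the following.

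\begin{theorem}[Sharp thresholds]\label{T:MAIN}
Let $k(r)=r^{p-1}$ with $p<1$, and let $f=0$.
\begin{enumerate}
\item If $\lambda=1$, then all data in $\T_2(\R)$ admit a global sticky solution if and only if $p>-1$.
\item If $\lambda=1$, then all data in $\T_2(\R)$ with $\cU[\bar\RHO]<\infty$ admit a global sticky solution if and only if $p>-2$.
\item If $\lambda=-1$, then all data in $\T_2(\R)$ admit a global solution if and only if $p>0$.
\end{enumerate}
For $p>0$ and either sign, the solutions we construct have essentially nonincreasing energy.
\end{theorem}

We make no claim of uniqueness or stability. The counterexamples behind (1) and (3) have infinite interaction energy. In particular, we do not decide whether finite-energy data admit global solutions under repulsion with $-1<p\le0$, nor whether the data in the counterexample for (1) admit solutions that are not sticky.

The main difficulty is the convergence of $\RHO v^2$ along particle approximations. The force is not bounded in $L^2$, as the differential inclusion of \cite{BGSW} requires, and the one-sided Lipschitz bound is not available. The two signs call for different arguments.

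\subsubsection*{Attraction}
A test function that is constant on each cluster does not see the collisions. We build such a function from the future collision history. It separates two particles by an amount that depends only on their labels and on the time left before they merge. Its kinetic energy is bounded because different collisions contribute orthogonal terms. This rules out concentration of the virial at short distances, and strong convergence of the velocities follows. The underlying view of collisions as conditional expectations appears in \cite{Dermoune,NS,Hynd2}.

\subsubsection*{Repulsion}
Here small clusters might bounce off each other without loss of energy, and so produce a pressure in the limit. We exclude this with an interaction functional that pairs momentum with energy in the mass coordinate. It shows that little momentum is exchanged where the velocity oscillates. A local virial inequality shows that oscillations cannot persist without such an exchange. Interaction functionals of this type are known for scalar conservation laws, where they are related to the K\'arm\'an--Howarth--Monin identity \cite{GP,GJO}. We also use two-body virial identities similar to those of \cite{PV}.

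\subsection{Plan of the paper}

Section~\ref{S:P} fixes the Lagrangian notation, and Section~\ref{S:PART} introduces the particle systems. Sections~\ref{S:ATT} and \ref{S:REP} prove their strong compactness in the attractive and in the repulsive case. The sticky property of the limit is proved in Section~\ref{SS:STICKY}. Section~\ref{S:GE} contains the general existence theorem and Section~\ref{S:SHARP} the counterexamples.

\section{Preliminaries}\label{S:P}

Let $\Omega:=(0,1)$, and let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\Omega)$. Monotone rearrangement is an isometry from $\SP_2(\R)$ onto the cone $\K$ of nondecreasing functions in $L^2(\Omega)$. By Helly's theorem, a subset of $\K$ on which $X^2$ is uniformly integrable is relatively compact. For $X\in\K$, let $\HH_X$ be the subspace of functions that are constant on each interval where $X$ is constant. These are the functions of the form $u\circ X$. See \cite[Section~2]{BGSW} for these facts.

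We write
\[
Z_{ab}:=Z(b)-Z(a).
\]
From now on $\iint$ denotes integration in $(a,b)$ over $\{0<a<b<1\}$, or over the indicated part of this set. We put $k(0):=0$, so that $\cU[\RHO]=\iint X_{ab}k(X_{ab})$. The function
\[
w(r):=\Big(\int_r^1k(s)\dd s\Big)_+,\qquad r>0,
\]
is convex and nonincreasing. It is integrable if and only if $W\in L^1_{\rm loc}(\R)$, that is, $\int_0^1rk(r)\dd r<\infty$. It is bounded if and only if $W\in L^\infty_{\rm loc}(\R)$.

\begin{lemma}\label{L:VEL}
If $X\in H^1(0,T;L^2(\Omega))$ takes values in $\K$, then $\dot X=v(t,X)$ for a Borel function $v$, and the associated pair $(\RHO,v)$ solves the continuity equation. Conversely, every solution in the sense of Definition~\ref{D:SOL} arises in this way.
\end{lemma}

\begin{proof}
For a.e.\ $(a,b)$ we have $X_{ab}\in H^1(0,T)$, so $\dot X_{ab}=0$ a.e.\ on $\{X_{ab}=0\}$. Hence $\dot X(t)\in\HH_{X(t)}$ for a.e.\ $t$. We take for $v$ the density of the push-forward of $\dot X\dd m\dd t$ under $(t,X)$ with respect to $\RHO_t\dd t$, and apply the chain rule.

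Conversely, the rearrangement of a solution lies in $H^1(0,T;L^2(\Omega))$ by \cite[Theorem~8.3.1]{AGS}. If $\tilde v$ is the velocity just constructed, then $\partial_x(\RHO(v-\tilde v))=0$. Since $\RHO(v-\tilde v)$ is a finite measure, it vanishes.
\end{proof}

\section{Particle approximations}\label{S:PART}

Fix $(\bar\RHO,\bar v)\in\T_2(\R)$. Let $\bar X$ be the rearrangement of $\bar\RHO$ and $\bar V:=\bar v\circ\bar X$. Cut $\R$ into intervals at the points $j2^{-n}$, $|j|\le4^n$. Let $\bar X_n,\bar V_n$ be obtained by averaging $\bar X,\bar V$ over the preimages of these intervals under $\bar X$. By martingale convergence, $(\bar X_n,\bar V_n)\to(\bar X,\bar V)$ in $L^2(\Omega)$.

From these data we run the sticky evolution of \cite[Section~5.2]{BGSW} with the kernel $k_n:=\min\{k,n\}$. We call it $(X_n,V_n)$, and we omit the index $n$ when no limit is being taken. The function $X(t)$ is a step function, whose intervals of constancy are the \emph{clusters}. Between collisions,
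\begin{equation}\label{E:ODE}
\dot X=V,\qquad \dot V=\lambda\,\partial_mP+B,\qquad P(m):=\iint_{a<m<b}k_n(X_{ab}),
\end{equation}
with $B:=f_\RHO\circ X$. The accelerations grow at most linearly, and they are continuous functions of the positions as long as these are distinct. Peano's theorem therefore gives a solution up to the next collision.

Let $\sfP_t$ be the orthogonal projection onto $\HH_{X(t)}$. It averages over clusters, so it preserves $\K$. At a collision time we set $V(t):=\sfP_tV(t-)$ and
\[
U:=V(t-)-V(t),\qquad \Pi(m):=\int_0^mU.
\]
Colliding particles approach each other, so on each new cluster $U$ is nonincreasing with mean zero. Hence $\Pi\ge0$, and $\Pi$ vanishes at the endpoints of the clusters. There are finitely many collisions, and the spaces $\HH_{X(t)}$ decrease in time.

We call $Z\in H^1(0,T;L^2(\Omega))$ \emph{adapted} if $Z(t)\in\HH_{X(t)}$ for all $t$. For any $Z\in H^1(0,T;L^2(\Omega))$, between collisions we have
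\begin{equation}\label{E:TEST}
\ddt\la V,Z\ra=\la V,\dot Z\ra-\lambda\iint k_n(X_{ab})Z_{ab}+\la B,Z\ra .
\end{equation}
At a collision $\la V,Z\ra$ jumps by $-\la U,Z\ra$. This jump is zero if $Z$ is adapted. It is nonnegative if $Z(t)\in\K$, because $\Pi\ge0$.

If $\int_0^1k<\infty$, we normalize $W(0)=0$ and put $W_n(r):=\lambda\int_0^rk_n$. The energy $\mathcal H_n:=\frac12\|V\|^2+\iint W_n(X_{ab})$ satisfies
\begin{equation}\label{E:ENERGY}
\mathcal H_n(t_2)+\frac12\sum\|U\|^2=\mathcal H_n(t_1)+\int_{t_1}^{t_2}\la B,V\ra\dd t,
\end{equation}
where the sum runs over the collision times in $(t_1,t_2]$. Finally, let
\[
\cU_n:=\iint X_{ab}k_n(X_{ab}),\qquad \cU_n^r:=\iint_{X_{ab}<r}X_{ab}k_n(X_{ab}).
\]
In what follows $T>0$ is arbitrary. Constants may depend on $T$, $k$, $f$ and the data, but never on $n$.

\section{Attractive forces}\label{S:ATT}

In this section $\lambda=1$. We say that $k$ is \emph{of order $p$} if $k(r)/r^{p-1}$ is bounded above and below by positive constants on $(0,1]$. We assume one of the following:
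\begin{itemize}
\item[(A1)] $W\in L^1_{\rm loc}(\R)$;
\item[(A2)] $k$ is of order $p\in(-2,-1]$, and $\cU[\bar\RHO]<\infty$.
\end{itemize}
Under (A1) let $\zeta(m):=m$ and $\beta:=3/4$. Under (A2) let $\zeta:=\bar X$ and fix $\beta\in(1/2,1/|p|)$. In both cases $\zeta\in\K$ and
\begin{equation}\label{E:ZETA}
\iint_{\bar X_{ab}>0}\int_0^1w(\eps\sigma^\beta\zeta_{ab})\dd\sigma<\infty\quad\text{for all $\eps>0$.}
\end{equation}
Indeed, under (A1) the integral is at most $\eps^{-1}\|w\|_{L^1}\int_0^1\sigma^{-\beta}\dd\sigma$. Under (A2) we use $w(r)\le Cr^p$ and $\beta|p|<1$.

\subsection{A priori bounds}

\begin{lemma}\label{L:UI}
The functions $X_n(t)^2$, for $n\in\mathbb N$ and $t\in[0,T]$, are uniformly integrable. In particular $\|X\|+\|B\|\le C$.
\end{lemma}

\begin{proof}
Fix $t$ and let $Y:=\bar X_n+t\bar V_n+\int_0^t(t-s)B(s)\dd s$. Let $\psi$ be convex, with right derivative $\psi'$. The time-independent function $Z:=\psi'(X(t))$ is nondecreasing and adapted on $[0,t]$. Integrating \eqref{E:TEST} twice gives $\la X(t)-Y,Z\ra\le0$. By convexity, $\int\psi(X(t))\le\int\psi(Y)$.

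For $\eps\in(0,1]$, the norm $N_\eps(Z):=\sup_{|A|\le\eps}\|Z\|_{L^2(A)}$ satisfies
\[
N_\eps(Z)^2=\inf_{R\ge0}\Big(\eps R+\int_\Omega(Z^2-R)_+\Big),\qquad \sqrt\eps\,\|Z\|\le N_\eps(Z).
\]
Hence $N_\eps(X(t))\le N_\eps(Y)$, and $N_\eps(B)\le C(\sqrt\eps+N_\eps(X))$ by \eqref{E:F}. Gronwall's lemma gives $N_\eps(X(t))\le C(\sqrt\eps+N_\eps(\bar X_n)+N_\eps(\bar V_n))$.
\end{proof}

\begin{lemma}[A test function]\label{L:Z}
For $R\in(0,1]$ let
\[
Z^R(t):=\beta\int_0^1\sigma^{\beta-1}\,\sfP_{t+R\sigma}\zeta\dd\sigma.
\]
Then $Z^R$ is adapted and takes values in $\K$, and
\begin{equation}\label{E:ZKIN}
\|Z^R(t)\|\le\|\zeta\|,\qquad\int_0^\infty\|\dot Z^R\|^2\dd t\le\frac{\beta^2\|\zeta\|^2}{(2\beta-1)R}.
\end{equation}
For every convex nonincreasing $\Gamma\colon(0,\infty)\to[0,\infty)$ and every time interval $J$,
\begin{equation}\label{E:ZPOT}
\int_J\iint_{X_{ab}>0}\Gamma(Z^R_{ab})\dd t\le(|J|+R)\iint_{\bar X_{ab}>0}\int_0^1\Gamma(\sigma^\beta\zeta_{ab})\dd\sigma.
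\end{equation}
\end{lemma}

\begin{proof}
Each $\sfP_{t+R\sigma}\zeta$ lies in $\K\cap\HH_{X(t)}$ and has norm at most $\|\zeta\|$, so the same is true of $Z^R(t)$. Let $t_j$ be the collision times and $D_j:=\sfP_{t_j-}\zeta-\sfP_{t_j}\zeta$. The $D_j$ are mutually orthogonal, $\sum_j\|D_j\|^2\le\|\zeta\|^2$, and
\[
Z^R(t)=\sfP_\infty\zeta+\sum_j\min\big\{1,(t_j-t)_+/R\big\}^\beta D_j .
\]
Since $\beta>1/2$, this proves \eqref{E:ZKIN}.

Let $\tau(a,b)\in[0,\infty]$ be the first time at which $X_{ab}=0$. Fix $t$, and on $\{\tau>t\}$ put $h:=\min\{1,(\tau-t)/R\}$. Since $(\sfP_{t+R\sigma}\zeta)_{ab}=0$ for $h\le\sigma<1$, Jensen's inequality gives
\[
\Gamma(Z^R_{ab}(t))\le\int_0^h\Gamma\big(h^\beta(\sfP_{t+R\sigma}\zeta)_{ab}\big)\,\frac{\beta\sigma^{\beta-1}}{h^\beta}\dd\sigma .
\]
For fixed $\sigma<1$, the set $\{(a,b)\colon h>\sigma\}$ is a union of products of two distinct clusters at time $t+R\sigma$. On each product $h$ is constant, and $(\sfP_{t+R\sigma}\zeta)_{ab}$ is the mean of $\zeta_{ab}$. A second use of Jensen's inequality yields
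\[
\iint_{\tau>t}\Gamma(Z^R_{ab}(t))\le\iint_{\tau>t}\Gamma(h^\beta\zeta_{ab}).
\]
Now integrate over $t\in J$. For a given pair, the times with $h=1$ contribute at most $|J|\,\Gamma(\zeta_{ab})$, and the others at most $R\int_0^1\Gamma(\sigma^\beta\zeta_{ab})\dd\sigma$. As $\Gamma$ is nonincreasing and $\tau>0$ implies $\bar X_{ab}>0$, we obtain \eqref{E:ZPOT}.
\end{proof}

We combine this lemma with the inequality
\begin{equation}\label{E:SPLIT}
d\,k_n(d)\le2\eps z\,k_n(d)+2\big(w(\eps z)-w(r)\big)_+\qquad(0<d<r\le1,\ \ \eps,z>0).
\end{equation}
It is clear if $d\le2\eps z$. Otherwise $dk(d)\le2(w(d/2)-w(d))\le2(w(\eps z)-w(r))$.

\begin{proposition}[No concentration of the virial]\label{P:VIRIAL}
We have
\[
\int_0^T\big(\|V_n\|^2+\cU_n\big)\dd t\le C,\qquad\lim_{r\downarrow0}\,\sup_n\int_0^T\cU^r_n\dd t=0.
\]
\end{proposition}

\begin{proof}
Let $\theta(t):=(T+1-t)_+^2$ and $A^2:=\int_0^\infty\theta\|V\|^2\dd t$, which is finite for each $n$. Using $\theta Z^1$ in \eqref{E:TEST}, together with \eqref{E:ZKIN} and $|\theta'|=2\sqrt\theta$, we get
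\[
\int_0^\infty\theta\iint k_n(X_{ab})Z^1_{ab}\dd t\le C(1+A).
\]
We apply \eqref{E:SPLIT} with $d=X_{ab}$ and $z=Z^1_{ab}$, and then \eqref{E:ZPOT} with $\Gamma(z)=(w(\eps z)-w(r))_+$. This gives
\begin{equation}\label{E:UR}
\int_0^\infty\theta\,\cU_n^r\dd t\le C\eps(1+A)+C\iint_{\bar X_{ab}>0}\int_0^1\big(w(\eps\sigma^\beta\zeta_{ab})-w(r)\big)_+\dd\sigma .
\end{equation}
Next we use $\theta X$ in \eqref{E:TEST}. Since $\cU_n\le\cU_n^1+C$, we find
\[
A^2\le\int_0^\infty\theta\,\cU^1_n\dd t+C(1+A).
\]
By \eqref{E:UR} with $\eps=r=1$ and by \eqref{E:ZETA}, it follows that $A^2\le C(1+A)$. Hence $A\le C$, which gives the first claim. For the second, let $r\downarrow0$ in \eqref{E:UR} by dominated convergence, and then let $\eps\downarrow0$.
\end{proof}

\subsection{Strong convergence}

\begin{proposition}\label{P:ATT}
Along a subsequence, for every $T>0$,
\begin{equation}\label{E:CONV}
X_n\to X\ \text{ in $C([0,T];L^2(\Omega))$},\qquad V_n\to V=\dot X\ \text{ in $L^2(0,T;L^2(\Omega))$.}
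\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{L:UI}, Proposition~\ref{P:VIRIAL} and the Arzel\`a--Ascoli theorem give the first convergence, and the second one in the weak sense. For $h\in(0,1)$, the forward average $X_n^h(t):=h^{-1}\int_t^{t+h}X_n$ is adapted and nondecreasing, and $\|X_n-X_n^h\|\le C\sqrt h$. Use $\theta(X_n-X_n^h)$ in \eqref{E:TEST}, with $\theta$ as above. For pairs at distance less than $r$ we discard the term $(X_n^h)_{ab}\ge0$, and for the other pairs we use $k_n\le k(r)$. We obtain
\[
\int_0^\infty\theta\Big\la V_n,V_n-\frac{X_n(t+h)-X_n(t)}h\Big\ra\dd t\le\int_0^\infty\theta\,\cU_n^r\dd t+C(1+k(r))\sqrt h .
\]
Let $n\to\infty$, then $h\downarrow0$, then $r\downarrow0$. The result is $\limsup_n\int\theta\|V_n\|^2\le\int\theta\|V\|^2$, so the convergence is strong.
\end{proof}

\subsection{The sticky property}\label{SS:STICKY}

Particles that almost touch in the approximations could touch in the limit and then separate. To exclude this when $p<0$, we need to know how large the virial can be on short time intervals. Fix $t_0>0$, and let
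\[
J_\delta:=(t_0-\delta,t_0+\delta),\qquad \gamma:=\frac2{2-p}.
\]
The length $\delta^\gamma$ is the distance from which two particles fall together in a time of order $\delta$. In this subsection constants may also depend on $t_0$.

\begin{lemma}\label{L:MORREY}
If $k$ is of order $p<0$, then $\int_{J_\delta}\cU_n\dd t\le C\delta^{2\gamma-1}$ for all $\delta\le R_0:=\min\{1,t_0/3\}$.
\end{lemma}

\begin{proof}
Here $\gamma<1$ and $p\gamma=2\gamma-2$. Put
\[
\mathsf a(\delta):=\frac1\delta\int_{J_\delta}\|V\|^2\dd t,\qquad \mathsf u(\delta):=\frac1\delta\int_{J_\delta}(1+\cU_n)\dd t .
\]
Let $R\le R_0$. In \eqref{E:TEST} use $Z^R$ times a cutoff between $J_R$ and $J_{2R}$. By \eqref{E:ZKIN},
\[
\int_{J_R}\iint k_n(X_{ab})Z^R_{ab}\dd t\le C\big(1+\sqrt{\mathsf a(2R)}\big).
\]
Apply \eqref{E:SPLIT} with $r=1$ and $\eps=R^\gamma$, the bound $w(z)\le Cz^p$, and \eqref{E:ZPOT} with $\Gamma(z)=z^p$. The right-hand side of \eqref{E:ZPOT} is at most $CR$ under both (A1) and (A2). Therefore
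\begin{equation}\label{E:M1}
\mathsf u(R)\le CR^{\gamma-1}\sqrt{\mathsf a(2R)}+CR^{2\gamma-2}.
\end{equation}

Now let $4\delta\le R$, $t_1:=t_0+2\delta$ and $q(t):=\|X(t)-X(t_1)\|^2$. The function $X-X(t_1)$ is adapted up to time $t_1$, so \eqref{E:TEST} gives
\begin{equation}\label{E:Q}
\tfrac12\ddot q\ge\|V\|^2-C(1+\cU_n)\quad\text{on $(t_1-R,t_1)$.}
\end{equation}
Let $s^2:=\delta R\,\mathsf u(R)$ and $y:=(q+s^2)^{1/2}$. Since $|\dot y|\le\|V\|$, we have $\ddot y\ge-C(1+\cU_n)/s$. Moreover $y(t_1)=s$ and $y(t_1-R)\le s+R\sqrt{\mathsf a(R)}$. The Green function of $(t_1-R,t_1)$ with pole $t$ is at most $t_1-t$. Hence, on $J_{2\delta}$,
\[
y\le s+4\delta\sqrt{\mathsf a(R)}+C\delta R\,\mathsf u(R)/s\le C\big(s+\delta\sqrt{\mathsf a(R)}\big).
\]
Testing \eqref{E:Q} with a smooth cutoff between $J_\delta$ and $J_{2\delta}$, we conclude that
\begin{equation}\label{E:M2}
\mathsf a(\delta)\le C\,\mathsf a(R)+C\,\frac R\delta\,\mathsf u(R).
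\end{equation}

Let $\mathsf b(\delta):=\delta^{2-2\gamma}\mathsf a(\delta)$. For $\vartheta\le1/4$, the estimates \eqref{E:M1} and \eqref{E:M2} give
\[
\mathsf b(\vartheta R)\le C\vartheta^{2-2\gamma}\,\mathsf b(2R)+C_\vartheta\big(1+\sqrt{\mathsf b(2R)}\big).
\]
For a small fixed $\vartheta$ this implies $\mathsf b(\vartheta R)\le\frac12\mathsf b(2R)+C$. By Proposition~\ref{P:VIRIAL}, $\mathsf b\le C$ on $[\vartheta R_0,2R_0]$. By iteration, $\mathsf b\le C$ on $(0,2R_0]$. The claim now follows from \eqref{E:M1}.
\end{proof}

The next proof uses that the limit in \eqref{E:CONV} defines a solution. This is checked, independently, in Section~\ref{S:GE}.

\begin{proposition}[Stickiness]\label{P:STICKY}
If $k$ is of order $p<1$, then the limit $X$ is sticky.
\end{proposition}

\begin{proof}
If $\bar X$ is constant on an interval, then so are all $X_n(t)$, and hence $X(t)$. Suppose that $X(t_0)$, with $t_0>0$, is constant on an open interval on which $X(t_2)$ is not, for some $t_2>t_0$. Choose a point $m_0$ of this interval in the support of $\partial_mX(t_2)$. Let $(m_0-m_-,m_0+m_+)$ be the maximal open interval on which $X(t_0)$ equals $x_0:=X(t_0,m_0)$. Constants may now depend on $m_\pm$. Put
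\[
\ell(t):=X(t,m_0+m_+/2)-X(t,m_0-m_-/2),\qquad\ell_\delta:=\sup_{|t-t_0|\le\delta}\ell(t).
\]
For monotone functions, convergence in $L^2$ implies convergence at the continuity points of the limit. So $\ell_\delta\to0$ as $\delta\downarrow0$.

\emph{Step 1: the inner attraction.} There are cluster endpoints $m_n$ of $X_n(t_2)$ with $m_n\to m_0$. They are cluster endpoints at all earlier times, so the indicator function of $(0,m_n)$ is adapted on $[0,t_2]$. By \eqref{E:TEST} and Fatou's lemma, the function $\cX(t):=\int_0^{m_0}X(t)$ satisfies, for small $\delta$,
\begin{equation}\label{E:INNER}
\ddot\cX\ge c\,\ell_\delta^{p-1}-C\quad\text{in $\mathscr D'(J_\delta)$.}
\end{equation}
Here we kept only the pairs with $m_0-m_-/2<a<m_n<b<m_0+m_+/2$, which are at positive distance for each $n$. In particular $\ell_\delta>0$.

\emph{Step 2: an almost convex function.} Define
\begin{align*}
D(t,x)&:=\int_{m_0}^1(x-X(t))_+\dd m+\int_0^{m_0}(X(t)-x)_+\dd m\\
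&\phantom{:}=\int_\R(x-z)_+\,\RHO_t(\mathrm dz)-m_0x+\cX(t).
\end{align*}
Fix $\Lambda\ge1$ and $\eps>0$. Let $r:=\Lambda\delta^\gamma$, and let $h$ be the uniform probability density on $(-m_+r,m_-r)$. For $0<\delta'\le\delta$, let $x(t)$ be the affine function that equals $X(t,m_0)$ at $t=t_0\pm\delta'$. Set
\[
\Psi(t):=\int_\R h(y)\,D(t,x(t)+y)\dd y .
\]
If $\psi$ is smooth and convex, $|\psi'|\le1$, and $\psi''$ has compact support, then the equations give
\[
\frac{\mathrm d^2}{\mathrm dt^2}\int_\R\psi(z-x(t))\,\RHO_t(\mathrm dz)\ge-\int_\R\psi''(z-x(t))\,S[\RHO_t](z)\dd z-C,
\]
because the term $\int\psi''(v-\dot x)^2\dd\RHO_t$ is nonnegative. We apply this to mollifications of $\psi(z)=\int h(y)(y-z)_+\dd y$, for which $\psi''=h\le C/r$. With \eqref{E:INNER} we get, in $\mathscr D'(J_\delta)$,
\begin{equation}\label{E:PSI}
\ddot\Psi\ge c\,\ell_\delta^{p-1}-C-C\,\mathcal V,\qquad\mathcal V:=\iint k(X_{ab})\min\{1,X_{ab}/r\}.
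\end{equation}
If $0\le p<1$, then $\mathcal V\le Cr^{p-1}$. If $p<0$, then $\mathcal V\le\cU[\RHO_t]/r$, and we use Lemma~\ref{L:MORREY} and Fatou's lemma. In both cases
\begin{equation}\label{E:OUTER}
\delta\int_{J_\delta}\mathcal V\dd t\le C\Lambda^{-\min\{1,1-p\}}\delta^\gamma .
\end{equation}

\emph{Step 3: the values of $\Psi$.} Let $D_0(y):=m_+y_++m_-y_-$ and $\Psi_0:=\int hD_0$. We have $D(t_0,x_0+y)\ge D_0(y)$. By the choice of $h$, the convex function $\xi\mapsto\int h(y)D_0(\xi+y)\dd y$ has zero derivative at $\xi=0$. Hence $\Psi(t_0)\ge\Psi_0$.

Let $t=t_0\pm\delta'$. If $\delta$ is small, depending on $\Lambda$ and $\eps$, then by maximality of the interval $|X(t,m)-X(t,m_0)|\ge r$ for $m>m_0+m_++\eps$ and for $m<m_0-m_--\eps$. So for $0<y\le r$,
\[
D(t,x(t)+y)\le(m_++\eps)y-\frac{m_+}2\min\big\{y,\,X(t,m_0+m_+/2)-X(t,m_0)\big\},
\]
and a symmetric bound holds for $-r\le y<0$. Therefore
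\[
\Psi(t)\le\Psi_0+\eps r-c\min\{\ell(t),r\}.
\]

\emph{Step 4: conclusion.} Integrate \eqref{E:PSI} against $(\delta'-|t-t_0|)_+$. The left-hand side becomes $\Psi(t_0+\delta')+\Psi(t_0-\delta')-2\Psi(t_0)$. Using Step~3 and \eqref{E:OUTER}, and taking the supremum over $\delta'\le\delta$, we find
\[
\min\{\ell_\delta,r\}+\delta^2\ell_\delta^{p-1}\le C\big(\eps\Lambda+\delta^{2-\gamma}+\Lambda^{-\min\{1,1-p\}}\big)\delta^\gamma,
\]
with $C$ independent of $\Lambda$, $\eps$ and $\delta$. The left-hand side is at least $\delta^\gamma$, by its first term if $\ell_\delta\ge\delta^\gamma$ and by its second term otherwise. Since $\gamma<2$, we reach a contradiction by letting $\delta\downarrow0$, then $\eps\downarrow0$, then $\Lambda\to\infty$.
\end{proof}

\section{Repulsive forces}\label{S:REP}

In this section $\lambda=-1$ and $\int_0^1k<\infty$. Sums without an index run over the collision times in $(0,T]$. For a level $L\ge1+k(1)$, we single out the short-range part of the kernel by setting
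\[
k^0:=(k_n-L)_+,\qquad w^0(r):=\int_r^\infty k^0,\qquad\omega:=\int_0^1(k-L)_+ .
\]
Then $0\le w^0\le\omega\le C$, and $\omega\to0$ as $L\to\infty$. Constants do not depend on $L$.

\subsection{A priori bounds}

\begin{lemma}\label{L:BASIC}
For all $m\in(0,1]$ we have
\begin{gather}
\sup_{t\le T}\big(\|X\|+\|V\|\big)+\sum\|U\|^2\le C,\label{E:R1}\\
\int_0^TP(t,m)\dd t+\sum\Pi(m)\le C\sqrt m,\label{E:R2}\\
\int_0^T\iint_{b<m}k^0(X_{ab})V_{ab}^2\dd t\le C\omega m.\label{E:R3}
\end{gather}
\end{lemma}

\begin{proof}
Since $|W_n(r)|\le C(1+r)$, the bound \eqref{E:R1} follows from \eqref{E:ENERGY}, \eqref{E:F} and Gronwall's lemma.

The function $\int_0^mV$ is bounded by $C\sqrt m$. It has derivative $-P(m)+\int_0^mB$ and jumps $-\Pi(m)$. This gives \eqref{E:R2}.

Let $\psi(x):=\int_0^xk^0(|y|)\dd y$. Put $Z(a):=\int_0^m\psi(X(a)-X(b))\dd b$ for $a<m$ and $Z(a):=\omega m$ for $a\ge m$. Then $Z\in\K$, $|Z|\le\omega m$, and $\la V,\dot Z\ra=\iint_{b<m}k^0(X_{ab})V_{ab}^2$. The interaction term in \eqref{E:TEST} and the jumps of $\la V,Z\ra$ are nonnegative, so \eqref{E:R3} follows.
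\end{proof}

We now write the balance of momentum and energy in the mass coordinate. Let $c_{ab}:=\frac12(V(a)+V(b))$ and
\begin{gather*}
P^0(m):=\iint_{a<m<b}k^0(X_{ab}),\qquad Q(m):=\iint_{a<m<b}k^0(X_{ab})\,c_{ab},\\
E:=\tfrac12V^2+e,\qquad e(m):=\frac12\int_\Omega w^0(|X(m)-X(b)|)\dd b\in[0,\omega].
\end{gather*}
Let $B^0$ be the sum of $B$ and the force due to the bounded kernel $k_n-k^0$. Then $|B^0|\le C(L+|X|)$. Between collisions, direct differentiation gives
\begin{equation}\label{E:BAL}
\dot V=-\partial_mP^0+B^0,\qquad\dot E=-\partial_mQ+B^0V.
\end{equation}
At a collision we mark left and right limits by $-$ and $+$. Since $V^+$ is constant on clusters and $\Pi$ vanishes at their endpoints,
\begin{equation}\label{E:JUMP}
V^+-V^-=-\partial_m\Pi,\qquad E^+-E^-=-\partial_m(V^+\Pi)-\tfrac12U^2.
\end{equation}
Both kinds of momentum transfer are recorded by the nonnegative measure $\nu$ on $[0,T]\times\Omega\times\R$ defined by
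\[
\int\phi\dd\nu:=\int_0^T\!\iint k^0(X_{ab})\int_a^b\phi(t,m,c_{ab})\dd m\dd t+\sum\int_\Omega\Pi(m)\,\phi(t,m,V^+(m))\dd m .
\]
Its third variable $c$ is the velocity at which the transfer takes place. By \eqref{E:R2}, the marginal of $\nu$ in $m$ is at most $C\sqrt m\dd m$. Recall that $V=V^+$ at collision times.

\subsection{The interaction estimate}

\begin{lemma}[Interaction estimate]\label{L:INTER}
Let $\kappa$ be a bounded antisymmetric kernel on $\Omega^2$ such that
\[
\partial_m\kappa(m,m')=g(m)\,\delta_{m=m'}-\eta(m,m').
\]
Assume that $g$ and $\eta$ are bounded and nonnegative, that $g(m)\le m^{-1/2}$, and that $g_0(m):=g(m)-\int_\Omega\eta(m,m')\dd m'\ge0$. Let $\|\kappa\|_*:=\sup_{m'}\|\kappa(\cdot,m')\|$. Then
\[
\int\Big(g_0(m)\,c^2+\int_\Omega\eta(m,m')\big(V(t,m')-c\big)^2\dd m'\Big)\dd\nu\le C\big(\omega+L\|\kappa\|_*\big).
\]
\end{lemma}

\begin{proof}
The form $[Y,Z]:=\int_\Omega\int_\Omega\kappa(m,m')Y(m)Z(m')\dd m\dd m'$ is antisymmetric, and $|[Y,Z]|\le\|\kappa\|_*\|Y\|\,\|Z\|_{L^1}$. We follow the functional $[V,E]$, which is bounded by $C\|\kappa\|_*$. By \eqref{E:BAL}, its derivative between collisions is
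\[
-[\partial_mP^0,E]-[V,\partial_mQ]+O(L\|\kappa\|_*).
\]
By \eqref{E:JUMP}, its jump at a collision is
\[
-[\partial_m\Pi,E^+]-[V^+,\partial_m(V^+\Pi)]-[U,V^+U]-\tfrac12[V^-,U^2].
\]
The last two terms are $O(\|\kappa\|_*\|U\|^2)$, and can be summed by \eqref{E:R1}.

For $c\in\R$ put $H_c:=\frac12(V-c)^2+e=E-cV+\frac12c^2$. If $\pi$ is Lipschitz and vanishes at $0$ and $1$, then
\begin{multline*}
-[\partial_m\pi,E]=\int_\Omega\pi\Big(gE-\int_\Omega\eta E\dd m'\Big)\dd m,\\
-[V,\partial_m\pi]=-\int_\Omega\pi\Big(gV-\int_\Omega\eta V\dd m'\Big)\dd m .
\end{multline*}
We use the first formula for $P^0$ and $\Pi$, and the second for $Q$ and $V^+\Pi$. After integration in time, the definition of $\nu$ gives
\[
\int\Big(g(m)H_c(m)-\int_\Omega\eta(m,m')H_c(m')\dd m'-\tfrac12g_0(m)c^2\Big)\dd\nu=O(L\|\kappa\|_*).
\]

It remains to show that $\int gH_c\dd\nu\le C\omega$. The term $\int ge\dd\nu$ is at most $C\omega$. Collisions do not contribute to $\int g(V-c)^2\dd\nu$. For $a<m<b$ we have
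\[
k^0(X_{ab})\big(V(m)-c_{ab}\big)^2\le\tfrac12k^0(X_{am})V_{am}^2+\tfrac12k^0(X_{mb})V_{mb}^2,
\]
because $k^0$ is nonincreasing on $(0,\infty)$ and $V$ is constant on clusters. Multiply by $m^{-1/2}$ and integrate out $b$ in the first term and $a$ in the second. We get
\[
\int g(V-c)^2\dd\nu\le\int_0^T\iint b^{-1/2}k^0(X_{ab})V_{ab}^2\dd t\le C\omega,
\]
where the last step sums \eqref{E:R3} over dyadic values of $m$.
\end{proof}

The first application shows that no energy is carried off by a vanishing amount of mass at the ends of $\Omega$.

\begin{lemma}[Tails]\label{L:TAILS}
As $\eps\downarrow0$, the integral of $X_n(t)^2+V_n(t)^2$ over $\Omega\setminus(\eps,1-\eps)$ tends to zero, uniformly in $n$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $(0,\eps)$. Fix $L=1+k(1)$, and let $\Lambda:=\log(1/\eps)\ge1$. We apply Lemma~\ref{L:INTER} with
\[
g(m):=\max\{m,\eps\}^{-1/2},\qquad\kappa(m,m'):=\tfrac12\sign(m-m')\,g(\max\{m,m'\}).
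\]
Here $\eta=-\frac12g'(m)$ for $m'<m$ and $\eta=0$ otherwise, so $g_0\ge\frac34g$. Also $\|\kappa\|_*\le\|g\|\le\sqrt{2\Lambda}$. Hence $\int gc^2\dd\nu\le C\sqrt\Lambda$.

Let $\chi$ equal $1$ on $(0,\eps]$, vanish on $[\sqrt\eps,1)$, and satisfy $\chi'=-2/(\Lambda m)$ in between. By the Cauchy--Schwarz inequality,
\[
\int|\chi'(m)c|\dd\nu\le\frac2\Lambda\Big(\int gc^2\dd\nu\Big)^{1/2}\Big(\int_{m>\eps}m^{-3/2}\dd\nu\Big)^{1/2}\le C\Lambda^{-1/4}.
\]
By \eqref{E:BAL} and \eqref{E:JUMP}, the function $y:=\int_\Omega\chi(E+X^2)$ satisfies
\[
y(t)\le y(0)+C\Lambda^{-1/4}+C\int_0^t(\sqrt\eps+y)\dd s .
\]
Since $y(0)\to0$ as $\eps\downarrow0$, uniformly in $n$, Gronwall's lemma completes the proof.
\end{proof}

\subsection{Strong convergence}

Fix $0<M<\eps<1/8$. We consider the cells $I=(\alpha,\alpha+M)$ with $2\eps<\alpha<1-3\eps$. For a quantity that depends on the cell, $\sum_I$ denotes $M^{-1}\int_{2\eps}^{1-3\eps}\mathrm d\alpha$. We write $Z_I$ for the mean of $Z$ over $I$. The oscillation of the velocity in a cell is
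\[
K:=\frac12\int_I(V-V_I)^2\dd m .
\]

\begin{lemma}[Oscillations]\label{L:CELL}
For all $\delta\in(0,1)$,
\[
\sum_I\int_0^TK\dd t\le C_\eps\Big(\sqrt\delta+\frac{\omega+L\sqrt M}\delta\Big),
\]
where $C_\eps$ is independent of $n$, $L$, $M$ and $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: local quantities.} Apply Lemma~\ref{L:INTER} with
\[
\kappa(m,m'):=\tfrac12\sign(m-m')\big(1-|m-m'|/M\big)_+ .
\]
Then $g=1$, $\eta=1/(2M)$ on $\{|m-m'|<M\}$ and $\eta=0$ elsewhere, and $\|\kappa\|_*\le\sqrt M$. Therefore the function
\[
\Theta(t,m,c):=M^2\omega+\int_{\Omega\cap(m-M,m+M)}\big(V(t,m')-c\big)^2\dd m'
\]
satisfies
\begin{equation}\label{E:THETA}
\frac1M\int\Theta\dd\nu\le C(\omega+L\sqrt M).
\end{equation}
Define the internal energy, the virial moment and the size of a cell by
\[
\cE:=K+\iint_{a,b\in I}w^0(X_{ab}),\quad G:=\int_I(X-X_I)V,\quad\ell:=M+X_{I+M}-X_{I-M}.
\]
By monotonicity, $|X-X_I|\le\ell$ on $I$, so $|G|\le\ell\sqrt{2MK}$. By \eqref{E:R1} and monotonicity, $|X|\le C_\eps$ on $(\eps,1-\eps)$. Hence
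\begin{equation}\label{E:SUMS}
\sum_I\big(\ell+M\dot\ell^2+\cE\big)\le C_\eps .
\end{equation}
If $m$ is an endpoint of $I$, then for every $c$
\begin{equation}\label{E:END}
\max\big\{\cE,\ 2K,\ M(V_I-c)^2\big\}\le\Theta(t,m,c).
\end{equation}

We follow $\phi G$, where $\phi:=\cE/(\cE+\delta\ell)$ is regarded as a function of $\cE$ and $\ell$. This weight satisfies
\begin{equation}\label{E:PHI}
\phi\le\frac\cE{\delta\ell},\quad(1-\phi)K\le\delta\ell,\quad|\partial_\cE\phi|\le\frac1{\delta\ell},\quad|G\,\partial_\ell\phi|\le\sqrt{2M\delta\ell}.
\end{equation}
The last bound uses $\cE^{3/2}(\delta\ell)^{1/2}\le(\cE+\delta\ell)^2$.

\emph{Step 2: between collisions.} Let $F(m)$, for $m\in I$, be the force exerted through $k^0$ by the mass outside $I$. The forces $k^0$ within $I$ conserve $\cE$, and they increase $G$ because they are repulsive. Thus
\[
\dot G\ge2K-\ell\int_I|F+B^0|,\qquad\dot\cE=\int_I(V-V_I)(F+B^0).
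\]
With \eqref{E:PHI} this gives
\begin{multline}\label{E:LOCAL}
2K\le\ddt(\phi G)+2\delta\ell+\sqrt{2M\delta\ell}\,|\dot\ell|\\
+\frac1\delta\int_I\big(|F|+|B^0|\big)\big(\cE+\sqrt{2MK}\,|V-V_I|\big).
\end{multline}
We apply $\sum_I\int_0^T\mathrm dt$. By \eqref{E:SUMS}, the second and third terms on the right contribute at most $C_\eps\sqrt\delta$. The term with $B^0$ is at most $3\delta^{-1}\sqrt M\|B^0\|\,\cE$, so it contributes at most $C_\eps\delta^{-1}L\sqrt M$.

The force $F$ comes from pairs $a<b$ with exactly one member in $I$. Such a pair encloses an endpoint $m$ of $I$. At its member in $I$ we have $|V-c_{ab}|=\frac12|V_{ab}|$, so \eqref{E:END} gives
\[
\cE+\sqrt{2MK}\,|V-V_I|\le3\Theta(t,m,c_{ab})+MV_{ab}^2 .
\]
For a given pair, the set of $\alpha$ for which $a\in I$ or $b\in I$ has measure at most $2M$. Hence the term with $F$ contributes at most
\[
\frac6{\delta M}\int\Theta\dd\nu+\frac{2M}\delta\int_0^T\iint k^0(X_{ab})V_{ab}^2\dd t\le\frac C\delta(\omega+L\sqrt M),
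\]
by \eqref{E:THETA} and \eqref{E:R3}.

\emph{Step 3: collisions.} The time integral of the first term on the right of \eqref{E:LOCAL} is
\[
(\phi G)(T)-(\phi G)(0)+\sum\big(\phi^-G^--\phi^+G^+\big).
\]
The values at $0$ and $T$ contribute at most $C_\eps\sqrt M$, because $|G|\le C\ell\sqrt M$.

At a collision $X$ and $\ell$ are continuous. Let $u:=\|U\|_{L^2(I)}$. Since $X$ and $V^+$ are constant on clusters,
\begin{gather*}
G^--G^+=\int_I(X-X_I)U=\big[(X-X_I)\Pi\big]_\alpha^{\alpha+M},\\
\cE^--\cE^+-\frac12\int_I(U-U_I)^2=\int_I(V^+-V^+_I)U=\big[(V^+-V_I^+)\Pi\big]_\alpha^{\alpha+M}.
\end{gather*}
In particular $|G^--G^+|\le\ell\sqrt M\,u$ and $|\cE^--\cE^+|\le Cu$. Write
\[
\phi^-G^--\phi^+G^+=\phi^+(G^--G^+)+G^+(\phi^--\phi^+)+(G^--G^+)(\phi^--\phi^+).
\]
In the first two terms we use the boundary expressions above, and in the third the bounds in terms of $u$. By \eqref{E:PHI} and \eqref{E:END},
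\[
\phi^-G^--\phi^+G^+\le\frac2\delta\sum_{m\in\partial I}\Pi(m)\,\Theta(t,m,V^+(m))+\frac C\delta\sqrt M\,u^2 .
\]
Now sum over cells and collisions, noting that $\sum_Iu^2\le\|U\|^2$. By \eqref{E:THETA} and \eqref{E:R1}, the result is at most $C\delta^{-1}(\omega+L\sqrt M)$.
\end{proof}

\begin{proposition}\label{P:REP}
Along a subsequence, \eqref{E:CONV} holds for every $T>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:TAILS} and monotonicity, the functions $X_n(t)^2$ are uniformly integrable. With \eqref{E:R1} we obtain a subsequence along which $X_n\to X$ in $C([0,T];L^2(\Omega))$ and $V_n\to V=\dot X$ weakly.

For a fixed cell, the means $(V_n)_I$ are bounded in $BV(0,T)$ by \eqref{E:R2}. So they converge to $V_I$ strongly in $L^2(0,T)$. Let $K_n$ be the oscillation of $V_n$ in $I$. Since $\int_IV_n^2=2K_n+M(V_n)_I^2$ and $MV_I^2\le\int_IV^2$,
\[
\int_0^T\!\!\int_I|V_n-V|^2=\int_0^T\!\!\int_I(V_n^2-V^2)+o(1)\le2\int_0^TK_n\dd t+o(1).
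\]
The error terms are bounded uniformly in $\alpha$. By dominated convergence and Lemma~\ref{L:CELL},
\[
\limsup_{n\to\infty}\int_0^T\!\!\int_{3\eps}^{1-3\eps}|V_n-V|^2\le C_\eps\Big(\sqrt\delta+\frac{\omega+L\sqrt M}\delta\Big).
\]
Letting $M\downarrow0$, then $L\to\infty$, then $\delta\downarrow0$ shows that the left-hand side is zero. Lemma~\ref{L:TAILS} controls the rest of $\Omega$.
\end{proof}

\section{Global existence in Eulerian coordinates}\label{S:GE}

\begin{theorem}[Global existence]\label{T:GLOBAL}
Let $W$ and $f$ be as in \eqref{E:W} and \eqref{E:F}, and let $(\bar\RHO,\bar v)\in\T_2(\R)$. Assume one of the following:
\begin{itemize}
\item[(A1)] $\lambda=1$ and $W\in L^1_{\rm loc}(\R)$;
\item[(A2)] $\lambda=1$, $k$ is of order $p\in(-2,-1]$, and $\cU[\bar\RHO]<\infty$;
\item[(R)] $\lambda=-1$ and $W\in L^\infty_{\rm loc}(\R)$.
\end{itemize}
Then a subsequence of the particle systems converges, in the sense of \eqref{E:CONV}, to a global solution of \eqref{E:SYS} with data $(\bar\RHO,\bar v)$. Moreover:
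\begin{enumerate}
\item If $\lambda=1$ and $k$ is of order $p<1$, then the solution is sticky.
\item If $W\in L^\infty_{\rm loc}(\R)$, then $\mathcal H(t):=\frac12\int_\R(v^2+W\star\RHO_t)\dd\RHO_t$ satisfies
\[
\mathcal H(t_2)\le\mathcal H(t_1)+\int_{t_1}^{t_2}\!\int_\R v\,f_{\RHO_t}\dd\RHO_t\dd t
\]
for all $t_1<t_2$ in a subset of $[0,\infty)$ of full measure that contains $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{P:ATT} and \ref{P:REP} give \eqref{E:CONV}. Lemma~\ref{L:VEL} provides a velocity $v$ with $V=v(t,X)$, and the continuity equation. In all three cases
\begin{equation}\label{E:SHORT}
\sup_n\int_0^T\cU_n\dd t<\infty,\qquad\lim_{r\downarrow0}\,\sup_n\int_0^T\cU_n^r\dd t=0 .
\end{equation}
Under (A1) and (A2) this is Proposition~\ref{P:VIRIAL}. Under (R) it follows from $dk(d)\le\int_0^dk$ and \eqref{E:R1}. By Fatou's lemma the same bounds hold for the limit. In particular \eqref{E:FIN} holds.

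We use the adapted function $\varphi(t,X_n)$ in \eqref{E:TEST} and integrate in time. The kinetic and initial terms converge by \eqref{E:CONV} and the convergence of the data. The term with $B_n$ converges by the continuity of $f$ and dominated convergence.

In the interaction term we insert a continuous cutoff in the distance, equal to $0$ on $[0,r/2]$ and to $1$ on $[r,\infty)$. For large $n$, the long-range part has a bounded continuous kernel that does not depend on $n$, so it converges. The remaining part is at most $\|\partial_x\varphi\|_\infty\int_0^T\cU_n^r\dd t$, and similarly for the limit. Letting $r\downarrow0$ and using \eqref{E:SHORT}, we obtain \eqref{E:WEAK}.

Claim (1) is Proposition~\ref{P:STICKY}. For (2) we pass to the limit in \eqref{E:ENERGY}. We have $W_n\to W$ uniformly, and along a further subsequence $V_n(t)\to V(t)$ for a.e.\ $t$. If $B$ is a weak limit of $B_n$ in $L^2((0,T)\times\Omega)$, then $B-f_\RHO\circ X$ is orthogonal to all functions $\varphi(t,X)$, and hence to $V\mathbf 1_{(t_1,t_2)}$. Since $V_n\to V$ strongly, the work terms converge as well.
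\end{proof}

\begin{example}
For $W=0$, Theorem~\ref{T:GLOBAL} is the existence statement \cite[Theorem~6.6(1)]{BGSW} without its uniform continuity hypothesis. Any continuous external force or pair force of at most linear growth may be included in $f$.
\end{example}

\begin{example}
Consider the potential $|x|^q/q-|x|^p/p$ with $0<p<1$ and $p<q\le2$, which is repulsive at short range and attractive at long range. The kernel $k(r)=(r^{p-1}-r^{q-1})_+$ satisfies (R). The rest of the force is continuous with at most linear growth, and we put it into $f$. So all data in $\T_2(\R)$ admit a global solution.
\end{example}

\section{Optimality of the assumptions}\label{S:SHARP}

Together with Theorem~\ref{T:GLOBAL}, the next result proves Theorem~\ref{T:MAIN}.

\begin{theorem}[Nonexistence]\label{T:SHARP}
Let $W$ be as in \eqref{E:W} and let $f=0$.
\begin{enumerate}
\item If $\lambda=-1$ and $W\notin L^\infty_{\rm loc}(\R)$, then there is an absolutely continuous $\bar\RHO$ with compact support such that $(\bar\RHO,\bar v)$ has no global solution for any $\bar v\in L^2(\R,\bar\RHO)$.
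\item If $\lambda=1$ and $W\notin L^1_{\rm loc}(\R)$, then there is $\bar\RHO\in\SP_2(\R)$ such that $(\bar\RHO,0)$ has no global sticky solution.
\item If $\lambda=1$ and $k(r)=r^{p-1}$ with $p\le-2$, then $(\frac12\delta_{-1}+\frac12\delta_1,0)$ has no global solution.
\end{enumerate}
\end{theorem}

In the proofs $X$ is the rearrangement of a presumed solution and $V=\dot X$; see Lemma~\ref{L:VEL}.

\subsection{Unbounded repulsive potentials}

\begin{proof}[Proof of Theorem~\ref{T:SHARP}(1)]
Here $w(0+)=\infty$. Choose $\bar X\colon\Omega\to(0,1)$ strictly increasing and piecewise linear, with nodes accumulating only at $0$, such that $w(\bar X(m))\ge m^{-7}$. Suppose that a solution exists.

Let $h\in C_c^\infty(\R)$ be even and nonnegative, and put $\psi(x):=\int_0^xh$. Let $\theta\ge0$ be a smooth cutoff in time that equals $1$ on $[0,1]$. We use $\varphi=\theta\,(\psi\star\RHO_t)$ in \eqref{E:WEAK}. This function is bounded, with $\partial_x\varphi\in C([0,T];C_0(\R))$ and $\partial_t\varphi\in L^2(0,T;C_b(\R))$. By \eqref{E:FIN}, it is admissible after truncation in $x$ and mollification in $t$. Since $|\psi|\le\|h\|_{L^1}$, we obtain
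\begin{equation}\label{E:TWO}
\int_0^1\Big(\iint h(X_{ab})V_{ab}^2+\int_\R S[\RHO_t]\,(h\star\RHO_t)\dd x\Big)\dd t\le C\|h\|_{L^1}.
\end{equation}
The second term in the parentheses equals
\[
\iint k(X_{ab})\int_\Omega\int_{X(a)}^{X(b)}h(x-X(m))\dd x\dd m .
\]
Suppose that $\int h=1$ and that $h$ is supported in $(-X_{ab}/2,X_{ab}/2)$. Then the innermost integral is at least $1/2$ for $m\in(a,b)$. Letting $h$ concentrate at the origin, we get
\begin{equation}\label{E:THREE}
\int_0^1\iint(b-a)\,k(X_{ab})\dd t\le C.
\end{equation}

For $\Lambda\ge1$ let $w_\Lambda:=\min\{w,\Lambda\}$, with $w_\Lambda(0):=\Lambda$, and set
\[
\Phi_\Lambda(t):=\iint(b-a)\,w_\Lambda(X_{ab}(t)).
\]
We have $|w_\Lambda'|\le k$, and we can choose $h\ge|w_\Lambda'|$ on $(0,\infty)$ with $\|h\|_{L^1}\le3\Lambda$. By \eqref{E:TWO}, \eqref{E:THREE} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E:VAR}
|\Phi_\Lambda(t)-\Phi_\Lambda(0)|\le C\sqrt\Lambda\quad\text{for all $t\in[0,1]$.}
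\end{equation}
Since $\bar X$ is strictly increasing, $\Phi_\Lambda(0)=o(\Lambda)$ as $\Lambda\to\infty$. By \eqref{E:VAR} also $\Phi_\Lambda(t)=o(\Lambda)$, so $X_{ab}(t)>0$ for a.e.\ $(a,b)$.

On $(0,\infty)$ we have $w\le k$. Hence \eqref{E:THREE} gives $\int_0^1\Phi_\Lambda\dd t\le C$, and \eqref{E:VAR} gives $\Phi_\Lambda(0)\le C\sqrt\Lambda$. But $w(\bar X_{ab})\ge\Lambda$ whenever $b\le\Lambda^{-1/7}$, so $\Phi_\Lambda(0)\ge\Lambda^{4/7}/6$. This is a contradiction for large $\Lambda$.
\end{proof}

\subsection{Nonintegrable attractive potentials}

We first construct finite systems in which a small mass, starting at rest, generates a large kinetic action in a short time. By Newton's equations we mean $\ddot x_i=-\sum_{j\ne i}m_jW'(x_i-x_j)$.

\begin{lemma}\label{L:CLUSTER}
Let $\lambda=1$ and $\int_0^1rk(r)\dd r=\infty$. Let $\eps\in(0,1/4)$ and $x_*\in\R$, and let $\sigma$ be a finite sum of Dirac masses in $(x_*+2,\infty)$ with total mass $1-3\eps$. Then there are $\tau\in(0,\eps)$ and a collision-free solution of Newton's equations on $[0,\tau]$, starting at rest, such that:
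\begin{enumerate}
\item it consists of the atoms of $\sigma$, which stay within $\eps$ of their given positions, and of finitely many particles of total mass $3\eps$, which stay in $(x_*-1,x_*+1)$;
\item $\int_0^\tau\sum_im_i\dot x_i^2\dd t>1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $\sigma$ two masses $\eps$ at $x_*\pm1/2$, and call all of these particles \emph{heavy}. Between the two new ones, place $N$ \emph{light} particles of mass $\eps/N$ at distinct points. Let $y$ be the ordered vector of all positions. For $\tau>0$ we minimize
\[
\int_{-\tau}^\tau\Big(\frac12\sum_im_i\dot x_i^2-\sum_{i<j}m_im_jW(x_j-x_i)\Big)\dd t
\]
over $H^1$ paths with $x_1\le x_2\le\cdots$ and $x(\pm\tau)=y$. Here $W(0)=-\infty$, and $-W$ is convex and lower semicontinuous on $[0,\infty)$. So there is a unique minimizer, and it is even in $t$.

After rescaling time to $[-1,1]$, the functional is a multiple of the Dirichlet integral plus $\tau^2$ times a fixed convex functional. The minimizer is thus given by a resolvent. It depends continuously on $\tau$ in $H^1$, and it tends to the constant path $y$ as $\tau\downarrow0$.

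The minimizer has no collisions. To see this, let
\[
\cX_i:=\sum_{j\le i}m_jx_j,\qquad P_i:=\sum_{j\le i<j'}m_jm_{j'}k(x_{j'}-x_j).
\]
Since the action is finite, the positions are distinct for a.e.\ $t$. Moving the first $i$ particles to the left is an admissible variation, and it gives $\ddot\cX_i\ge P_i$. Equality holds on the open set where $x_i<x_{i+1}$, and also for $i=0$ and for the last index.

Suppose that $x_{i+1},\dots,x_j$ is a maximal group of at least two particles that coincide at time $t_0$. Near $t_0$ the functions $P_i$ and $P_j$ are bounded, whereas $P_{i+1}$ is a.e.\ as large as we wish. The distance from $x_{i+1}$ to the center of mass of the group is
\[
\frac{\cX_j-\cX_i}{m_{i+1}+\dots+m_j}-\frac{\cX_{i+1}-\cX_i}{m_{i+1}}.
\]
It is therefore strictly concave near $t_0$. It is also nonnegative and vanishes at $t_0$, which is impossible. So the minimizer solves Newton's equations, and $\dot x(0)=0$ by evenness.

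Let $\Delta(\tau)$ be the maximum of $|x_i(t)-y_i|$ over all $t$ and all heavy particles. Fix $\tau_0>0$ and suppose that $\Delta(\tau_0)\le\eps$. Then the light particles stay in $(x_*-1,x_*+1)$. The $\cX_i$ are bounded independently of $N$, and hence so are the integrals $\int_{-\tau_0}^{\tau_0}(\tau_0-|t|)P_i\dd t$.

On the other hand, for $1\le q\le N/2$ the $N-q$ distances $x_{i+q}-x_i$ between light particles add up to at most $2q$. So at least $N/4$ of them are at most $8q/N$. Each such pair appears in $q$ of the sums $P_i$. At all times, therefore,
\[
\frac1N\sum_{i\ \rm light}P_i\ge\frac{\eps^2}{4N}\sum_{1\le q\le N/2}\frac qN\,k\Big(\frac{8q}N\Big).
\]
By Fatou's lemma, the right-hand side tends to infinity with $N$.

Thus $\Delta(\tau_0)>\eps$ for large $N$, and by continuity $\Delta(\tau)=\eps$ for some $\tau<\tau_0$. For this $\tau$, property (1) holds. Moreover, a heavy particle moves a distance $\eps$ within $[0,\tau]$. The integral in (2) is then at least $m_{\min}\eps^2/\tau_0$, where $m_{\min}$ is the smallest heavy mass. It remains to choose $\tau_0<m_{\min}\eps^3$.
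\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:SHARP}(2)]
Let $\sigma_0:=\delta_0$. Given $\sigma_{j-1}$, choose $0<\eps_j\le8^{-j}$ with $k(1)\eps_j^2\le1$, subject to further smallness conditions below. Remove mass $3\eps_j$ from the rightmost atom of $\sigma_{j-1}$, and apply Lemma~\ref{L:CLUSTER} with $\eps=\eps_j$ and $x_*=-5j$. We call the result the $j$th reference solution. Let $[0,\tau_j]$ be its time interval and $\sigma_j$ its initial mass distribution.

The mass and the position of each atom converge as $j\to\infty$, and the limits define $\bar\RHO\in\SP_2(\R)$. The atoms created at step $j$ lie within $5/4$ of $-5j$. Suppose that $(\bar\RHO,0)$ has a sticky solution. Then each atom of $\bar\RHO$ follows a continuous trajectory.

Fix $j$. Call an atom \emph{old} if it is present in $\sigma_j$, and \emph{new} otherwise. Let $[0,t_*]\subset[0,\tau_j]$ be an interval on which the old atoms are distinct and at distance at least $1$ from the new ones. We derive two estimates on this interval.

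First, localizing \eqref{E:WEAK} near the trajectory of each old atom shows that the old atoms start at rest and obey Newton's equations, up to an acceleration of size at most $3k(1)\sum_{i>j}\eps_i$. Their masses and initial positions differ from those of $\sigma_j$ by at most $3\sum_{i>j}\eps_i$. Since $k$ is locally Lipschitz, Gronwall's lemma shows that they are as close as we wish in $C^1([0,t_*])$ to the reference solution, provided that $\sum_{i>j}\eps_i$ is small enough. We require that the positions differ by less than $1$ and by less than a third of the smallest gap of the reference solution. We also require that the errors be too small to destroy the strict inequality in Lemma~\ref{L:CLUSTER}(2). These conditions can be met for all $j$ by choosing the $\eps_i$ successively. In particular, the old atoms stay to the right of $-5j-2$.

Second, let $t\le t_*$, and let $A$ be the set of atoms that at time $t$ share the position of the rightmost new atom. By stickiness, $A$ is separated from its neighbors throughout $[0,t]$. So we can localize \eqref{E:WEAK} around $A$. The forces within $A$ cancel, and the atoms on its left pull it to the left. The center of mass of $A$ therefore has acceleration at most $k(1)$. It starts at rest to the left of $-5j-15/4$. Hence at time $t$ all new atoms lie to the left of $-5j-13/4$.

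The two estimates show that the conditions defining $t_*$ hold with room to spare. By continuity we may take $t_*=\tau_j$. It follows that $\int_0^1\|V\|^2\dd t>1/\eps_j$ for every $j$, which contradicts \eqref{E:FIN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:SHARP}(3)]
Where $X_{ab}>0$ we have $|V_{ab}|/X_{ab}\le V_{ab}^2+1+X_{ab}^p$. By \eqref{E:FIN}, for a.e.\ $(a,b)$ the function $\log X_{ab}$ has bounded variation on each component of $\{t\in[0,T]\colon X_{ab}(t)>0\}$. So $X_{ab}$ either vanishes identically or never vanishes.

Thus $\RHO_t$ consists of two distinct atoms of mass $1/2$ for all $t\ge0$. By \eqref{E:WEAK}, their distance $d$ solves $\ddot d=-d^{p-1}$ with $d(0)=2$ and $\dot d(0)=0$. Then $\ddot d\le-2^{p-1}$, so $d$ vanishes in finite time. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

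\bibitem{BGSW} Y.~Brenier, W.~Gangbo, G.~Savar\'e and M.~Westdickenberg, \emph{Sticky particle dynamics with interactions}, J. Math. Pures Appl. \textbf{99} (2013). Numbering as in arXiv:1201.2350.

\bibitem{BG} Y.~Brenier and E.~Grenier, \emph{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. \textbf{35} (1998).

\bibitem{CCCY} J.~A.~Carrillo, S.~R.~Charles, G.-Q.~G.~Chen and D.~Yuan, \emph{Global existence and nonlinear stability of finite-energy solutions of the compressible Euler--Riesz equations with large initial data of spherical symmetry}, arXiv:2502.13094.

\bibitem{CG} J.~A.~Carrillo and S.~T.~Galtung, \emph{Equivalence of entropy solutions and gradient flows for pressureless 1D Euler systems}, arXiv:2312.04932.

\bibitem{CJe} Y.-P.~Choi and I.-J.~Jeong, \emph{On well-posedness and singularity formation for the Euler--Riesz system}, arXiv:2009.08648.

\bibitem{CJu} Y.-P.~Choi and J.~Jung, \emph{The pressureless damped Euler--Riesz equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{40} (2023).

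\bibitem{Dermoune} A.~Dermoune, \emph{Probabilistic interpretation of sticky particle model}, Ann. Probab. \textbf{27} (1999).

\bibitem{ERS} W.~E, Yu.~G.~Rykov and Ya.~G.~Sinai, \emph{Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics}, Comm. Math. Phys. \textbf{177} (1996).

\bibitem{GJO} M.~Goldman, M.~Josien and F.~Otto, \emph{New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations}, Comm. Partial Differential Equations \textbf{40} (2015).

\bibitem{GP} F.~Golse and B.~Perthame, \emph{Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam. \textbf{29} (2013).

\bibitem{Hynd1} R.~Hynd, \emph{Sticky particles and the pressureless Euler equations in one spatial dimension}, arXiv:1804.09340.

\bibitem{Hynd2} R.~Hynd, \emph{A trajectory map for the pressureless Euler equations}, Trans. Amer. Math. Soc. \textbf{373} (2020).

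\bibitem{LT} T.~M.~Leslie and C.~Tan, \emph{Entropic solutions to the 1D pressureless Euler system with nonlocal interactions}, arXiv:2606.04785.

\bibitem{NS} L.~Natile and G.~Savar\'e, \emph{A Wasserstein approach to the one-dimensional sticky particle system}, SIAM J. Math. Anal. \textbf{41} (2009).

\bibitem{NT} T.~Nguyen and A.~Tudorascu, \emph{Pressureless Euler/Euler--Poisson systems via adhesion dynamics and scalar conservation laws}, SIAM J. Math. Anal. \textbf{40} (2008).

\bibitem{PV} F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{Xie} A.~Xie, E.~Alayande, C.~Chun, Y.~Li, R.~Mawalkar, A.~Tudorascu and A.~Van, \emph{On one-dimensional pressureless Euler--Poisson systems: existence for non-semiconvex interaction potentials}, arXiv:2610.25754.

\end{thebibliography}

\end{document}
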